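\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Claim,sibling=theorem]{claim}
\declaretheorem[name=Definition,sibling=theorem,style=definition]{definition}
\declaretheorem[name=Remark,sibling=theorem,style=definition]{remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\wm}{w_{\min}}
\newcommand{\algone}{\textsc{Polar-Recovery}}
\newcommand{\algtwo}{\textsc{Closure-Recovery}}

\title{Learning a mixture of two subspaces over $\F$ by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

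\begin{abstract}
We revisit the problem of recovering two subspaces $A_0,A_1\subseteq\F^n$ from a
mixture of their uniform distributions. Chen, De and Vijayaraghavan showed that
this can be done efficiently away from the nested instances that encode learning
parities with noise. We give short, self-contained proofs of both of their
recovery theorems.
\begin{enumerate}
\item If neither subspace contains the other, they can be recovered in
polynomial time. One linear system gives the quadratic forms that vanish on the
samples, and each subspace is the solution space of one more linear system. The
analysis is a union bound and a one-line identity.
\item If $\dim(A_1)\le\alpha\dim(A_0)$ with $\alpha<1$ and the weights are
bounded below by a constant, they can be recovered in time $n^{O(1/(1-\alpha))}$.
Here a symmetry argument replaces the result from extremal combinatorics used in
the original proof.
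\end{enumerate}
\end{abstract}

\section{Introduction}

In subspace clustering, the data lie on a union of unknown subspaces and the task
is to identify them. Over the reals there is a classical algebraic solution, the
generalized principal component analysis (GPCA) of Vidal, Ma and Sastry
\cite{VMS}. Over $\F$, the problem is hard already for two subspaces. If a sample
is uniform in $A_0$ with probability $w_0$ and uniform in $A_1$ with probability
$w_1$, and $A_1$ is a hyperplane of $A_0$, then finding $A_1$ amounts to learning
parities with noise (LPN) \cite{BKW,CDV}.

Chen, De and Vijayaraghavan \cite{CDV} proved that the problem becomes easy when
the subspaces are \emph{incomparable}, meaning that neither contains the other.
Their algorithm lowers the ambient dimension by one at a time using random linear
maps. After each step it tests whether the images are still incomparable, and it
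tries again if they are not. In dimension ten it enumerates all pairs of
subspaces, selects a pair by hypothesis testing, and lifts the answer back. We
know of no other proof of their theorem, and the contrast with the real case
suggests a question.

\medskip
\noindent\textbf{Question.} \emph{Can incomparable subspaces of $\F^n$ be read off
directly from the equations that the samples satisfy?}
\medskip

They can, and this gives a short proof of the main theorem of \cite{CDV}. In the
statements below, the algorithm receives samples from the mixture, a bound
$0<\wm\le\min\{w_0,w_1\}$ and a confidence parameter $0<\delta\le1/2$.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $A_0,A_1\subseteq\F^n$ be incomparable. The algorithm \algone{} satisfies the
following.
\begin{enumerate}
\item It draws $m=O\big((n^2+\log(1/\delta))/\wm\big)$ samples and runs in time
$m\cdot\poly(n)$.
\item With probability at least $1-\delta$, it returns $\{A_0,A_1\}$.
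\end{enumerate}
The weights can then be estimated to accuracy $\epsilon$ in further time
$\poly(n)\,\epsilon^{-2}\log(1/\delta)$.
\end{restatable}

The second result of \cite{CDV} allows the subspaces to be nested, provided that
their dimensions $d_0,d_1$ are far apart. We prove it in a slightly more general
form.

\begin{restatable}{theorem}{thmgap}\label{thm:gap}
Let $\alpha:=d_1/d_0<1$. The algorithm \algtwo{}, which is not told $d_0$ or
$d_1$, satisfies the following with probability at least $1-\delta$.
\begin{enumerate}
\item It uses at most
$\log(1/\delta)\,\poly(n)\,(d_0+1)^{O(\log(1/\wm))/(1-\alpha)}$ samples and time.
\item It returns $\{A_0,A_1\}$.
\end{enumerate}
The weights can then be estimated as in Theorem~\ref{thm:main}.
\end{restatable}

Theorem~2 of \cite{CDV} is the case $\wm\ge1/100$ and
$\alpha<1-\log d_0/\sqrt{d_0}$. The time bound is part of the high-probability
guarantee because the dimensions are unknown. If they are supplied, as in the
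pseudocode of \cite{CDV}, a cutoff makes it a worst-case bound.

\subsection{Overview of Techniques}

\paragraph{Incomparable setting (Theorem~\ref{thm:main}).}
Let $Q$ be the space of quadratic forms vanishing on $A_0\cup A_1$. It can be
computed from the samples by Gaussian elimination. The whole algorithm rests on
the formula
\[
A_0=\{v:\ q(a+v)+q(a)+q(v)=0\text{ for all }q\in Q\}
\qquad\text{for every }a\in A_0\setminus A_1,
\]
whose right-hand side is a system of \emph{linear} equations in $v$. No
projections, brute-force search or hypothesis selection are needed. The same
computation also decides whether the subspaces are comparable. So the test that
drives the algorithm of \cite{CDV} (their Theorem~3) becomes a by-product.

\begin{restatable}{theorem}{thmtest}\label{thm:test}
For arbitrary $A_0,A_1\subseteq\F^n$, with the same number of samples and the
same time as in Theorem~\ref{thm:main}, \algone{} decides whether $A_0$ and $A_1$
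are comparable. It errs with probability at most $\delta$.
\end{restatable}

The ingredients have clear precedents. The comparability test of \cite{CDV}
already solves for the quadratics that vanish on the samples, and it already uses
a product of two linear forms. However, it asks only whether a nonzero solution
exists. Such linearization over $\F$ also appears in the work of Arora and Ge
\cite{AG} on structured noise. The formula above is the two-subspace case of the
differentiation step of GPCA \cite[Theorem~3]{VMS}, with a finite difference in
place of the gradient. Over finite fields, P\'ebereau \cite{Peb} uses equations
of the same kind to find the secret subspace of a signature scheme from one of
its vectors. Our observation is that this step alone solves the mixture problem
over $\F$, with no general-position assumption.

\paragraph{Significant dimension difference (Theorem~\ref{thm:gap}).}
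As in \cite{CDV}, which builds on \cite{HM,BCPV}, we map each point to its vector
of low-degree monomials and look for linear dependencies. The proof in \cite{CDV}
rules out \emph{all} spurious dependencies, and for this it needs a sharp rank
bound from \cite{KS,BHL}. We allow a spurious dependency to occur with
probability $1/2$. By symmetry, the probability that a given point depends on a
fresh sample takes one value on $A_1$ and one value off $A_1$. Two dimension
counts separate these values, and repetition then gives a membership test for
$A_1$. The closure operation we use was studied by Nie and Wang \cite{NW}, and
Lemma~\ref{lem:closure}(b) is a pointwise relative of their bound on its size.
Combining symmetry with a rank count is familiar from the analysis of
Reed--Muller codes on erasure channels \cite{KKMPSU}.

\section{Preliminaries}

\begin{definition}
An instance consists of subspaces $A_0,A_1\subseteq\F^n$ of dimensions
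$d_0\ge d_1$, and weights $w_0,w_1\ge\wm$ with $w_0+w_1=1$. Samples are
independent draws from $\mu=w_0\mathsf U_{A_0}+w_1\mathsf U_{A_1}$, where
$\mathsf U_A$ is the uniform distribution on $A$. Subspaces are represented by
bases.
\end{definition}

\begin{remark}\label{rem:weights}
As noted in \cite{CDV}, the weights are easy to estimate once the subspaces are
known. In both recovery theorems $A_0\not\subseteq A_1$, so
$\mu(A_0\setminus A_1)=\rho w_0$ with the known factor
$\rho=1-|A_0\cap A_1|/|A_0|\ge1/2$. By Hoeffding's inequality,
$O(\epsilon^{-2}\log(1/\delta))$ samples determine $w_0$ and $w_1=1-w_0$ to
accuracy $\epsilon$, with probability at least $1-\delta$.
\end{remark}

\subsubsection*{Some useful notation}
\begin{enumerate}
\item Since $x_i^2=x_i$ on $\F$, we identify functions $\F^n\to\F$ with
multilinear polynomials.
\item A \emph{quadratic form} is a function $q(x)=\sum_{i\le j}c_{ij}x_ix_j$.
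There are at most $2^{n^2}$ of them, and they include the linear forms.
\item The \emph{polar form} of $q$ is $B_q(a,v)=q(a+v)+q(a)+q(v)$. It is bilinear
in $(a,v)$ and linear in $q$. If $q=fg$ for linear forms $f,g$, then
$B_q(a,v)=f(a)g(v)+f(v)g(a)$.
\end{enumerate}

\subsubsection*{A useful fact regarding polynomials}
The following standard argument also appears in \cite[Section~3]{CDV}.

\begin{claim}\label{clm:hit}
Let $X$ consist of $m\ge4(n^2+\ln(1/\delta))/\wm$ samples. With probability at
least $1-\delta$, every quadratic form that vanishes on $X$ vanishes on
$A_0\cup A_1$.
\end{claim}

\begin{proof}
Suppose that $q$ does not vanish on $A_i$. In coordinates on $A_i$, it is a
nonzero multilinear polynomial of degree at most two. Pick a monomial of largest
degree. However the variables outside this monomial are fixed, the monomial
survives, so one of the at most four settings of its own variables gives $q=1$.
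Hence $q=1$ on at least a quarter of $A_i$, and $q$ vanishes on $X$ with
probability at most $(1-\wm/4)^m$. A union bound over $q$ gives failure
probability at most $2^{n^2}e^{-m\wm/4}\le\delta$.
\end{proof}

\section{Learning Mixtures of Incomparable Subspaces}

In this section we analyze Algorithm~\ref{alg:one} and prove
Theorem~\ref{thm:main}, together with Theorem~\ref{thm:test}.

\thmmain*

\begin{algorithm}[ht]
\caption{\algone}\label{alg:one}
\KwIn{$n$, $\wm$, $\delta$, and samples from $\mu$.}
\KwOut{two subspaces, or ``comparable''.}
Draw a list $X$ of $m=\lceil4(n^2+\ln(1/\delta))/\wm\rceil$ samples\;
Compute the space $Q$ of quadratic forms that vanish on $X$\;
For each $a\in X$, compute the subspace
$T_a=\{v\in\F^n: B_q(a,v)=0\text{ for all }q\in Q\}$\;
If some $a,b\in X$ satisfy $b\notin T_a$, return $\{T_a,T_b\}$. Otherwise return
``comparable''\;
\end{algorithm}

The only structural fact we need is the following lemma.

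\begin{lemma}\label{lem:polar}
Suppose that $Q$ is the space of quadratic forms vanishing on $A_0\cup A_1$. If
$a\in A_i$, then $A_i\subseteq T_a$. If also $a\notin A_{1-i}$, then $T_a=A_i$.
\end{lemma}

\begin{proof}
If $v\in A_i$, then $a$, $v$ and $a+v$ all lie in $A_i$. So $B_q(a,v)=0$ for every
$q\in Q$, and $v\in T_a$.

Now let $a\notin A_{1-i}$ and $v\notin A_i$. Choose a linear form $f$ that
vanishes on $A_i$ with $f(v)=1$, and a linear form $g$ that vanishes on $A_{1-i}$
with $g(a)=1$. Then $fg\in Q$, and since $f(a)=0$,
\[
B_{fg}(a,v)=f(a)g(v)+f(v)g(a)=1 .
\]
Thus $v\notin T_a$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:test}]
Assume the event of Claim~\ref{clm:hit}. Since $X\subseteq A_0\cup A_1$,
Lemma~\ref{lem:polar} applies. Also, every linear form vanishing on $X$ vanishes
on $A_0\cup A_1$, so
\begin{equation}\label{eq:span}
\spn(X)=A_0+A_1 .
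\end{equation}

Suppose that Step~4 finds a pair with $b\notin T_a$. By the first part of the
lemma, no $A_i$ contains both $a$ and $b$. So one of them lies in
$A_0\setminus A_1$ and the other in $A_1\setminus A_0$. Hence the subspaces are
incomparable, and $\{T_a,T_b\}=\{A_0,A_1\}$ by the second part of the lemma.

Conversely, suppose that the subspaces are incomparable. By \eqref{eq:span},
neither of them contains $X$. So $X$ has points $a\in A_0\setminus A_1$ and
$b\in A_1\setminus A_0$. Then $b\notin A_0=T_a$, and Step~4 finds a pair.

For the running time, Step~2 solves $m$ linear equations in at most $n^2$
unknowns. Each $T_a$ is defined by one linear equation per basis element of $Q$.
In Step~4 it suffices to try the points $b$ in a basis of $\spn(X)$ chosen from
$X$. The total is $m\cdot\poly(n)$. Remark~\ref{rem:weights} gives the weights.
\end{proof}

\section{Mixtures of Two Subspaces with Significant Dimension Difference}

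We turn to Theorem~\ref{thm:gap}. Nothing in this section is needed for
Theorem~\ref{thm:main}.

\thmgap*

Algorithm~\ref{alg:one} either recovers the subspaces or reports that they are
comparable. In the second case $A_1\subsetneq A_0$, and \eqref{eq:span} gives us
$A_0$. After a change of coordinates we may therefore assume that $A_0=\F^d$,
where $d=d_0$. It remains to find $A_1$.

\medskip
\noindent\textbf{Notation.} Fix a degree $1\le\ell\le d$.
\begin{enumerate}
\item Let $N_i=\binom{d_i}{\le\ell}=\sum_{j\le\ell}\binom{d_i}{j}$. Let
$\phi(x)\in\F^{N_0}$ list the values at $x$ of all multilinear monomials of degree
at most $\ell$, including the constant $1$.
\item The \emph{closure} of a set $X$ is
$\cl(X)=\{x\in\F^d:\phi(x)\in\spn(\phi(X))\}$.
\item Let $p_\ell(x)=\Pr[x\in\cl(X)]$, where $X$ consists of
$m=\lfloor N_0/4\rfloor$ fresh samples. To \emph{estimate} $p_\ell(x)$, we repeat
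this experiment and average. Each repetition is one Gaussian elimination.
\end{enumerate}

Affine substitutions do not increase degree. So for each affine bijection $g$ of
$\F^d$, there is an invertible linear map $L_g$ with $\phi(g(x))=L_g\phi(x)$. In
particular, $g$ preserves closures and linear independence of the vectors
$\phi(x)$. Moving $A_i$ to a coordinate subspace shows that
$\dim\spn(\phi(A_i))=N_i$, because distinct multilinear monomials are linearly
independent functions.

\begin{algorithm}[ht]
\caption{\algtwo}\label{alg:two}
\KwIn{$n$, $\wm$, $\delta$, and samples from $\mu$.}
\KwOut{two subspaces.}
Run \algone{} with confidence parameter $\delta/3$. If it returns two subspaces,
return them. Otherwise let $A_0$ be the span of its samples, and identify $A_0$
with $\F^d$\;
For $\ell=1,\dots,d$, estimate $p_\ell(0)$ to within $0.05$. Select the first
$\ell$ whose estimate is at least $0.85$, and leave the loop\;
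If $\ell$ was selected, draw a list $Y$ of $s=\lceil2(d+3)/\wm\rceil$ samples,
estimate each $p_\ell(y)$, $y\in Y$, to within $0.1$, and take the span of the
points with estimate at least $0.65$. Do this $O(\log(1/\delta))$ times, and
return $A_0$ and the most frequent span\;
If no $\ell$ was selected, compute the empirical frequencies $\hat\mu(x)$ of all
$x\in\F^d$ with error less than $\eta=\wm2^{-d}/4$. Return $A_0$ and
$\{x:\hat\mu(x)>\hat\mu(0)-2\eta\}$\;
\end{algorithm}

The next lemma shows that $p_\ell$ distinguishes $A_1$ from its complement as soon
as $N_1$ is much smaller than $N_0$.

\begin{lemma}\label{lem:closure}
For every $1\le\ell\le d$:
\begin{enumerate}
\item[(a)] $p_\ell(x)=p_\ell(0)$ for all $x\in A_1$;
\item[(b)] $p_\ell(x)\le1/2$ for all $x\notin A_1$;
\item[(c)] $m\,\wm\,(1-p_\ell(0))\le N_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
If an affine bijection $g$ maps $A_1$ onto itself, then it preserves $\mu$, and so
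$p_\ell(g(x))=p_\ell(x)$. Translations by elements of $A_1$ give (a). Any point
outside $A_1$ can be sent to any other by a linear bijection that fixes $A_1$
pointwise. Hence $p_\ell$ takes a single value $p'$ outside $A_1$.

For (b), choose a set $I$ of $N_0$ points whose images under $\phi$ are
independent, and fix $u\notin A_1$. The points $x$ and $x+u$ never both lie in
$A_1$. So one of $I$ and $I+u$ has a subset $J$ of at least $N_0/2$ points outside
$A_1$. The vectors $\phi(J)$ are independent and $\dim\spn(\phi(X))\le m$, so
$|J\cap\cl(X)|\le m$. Taking expectations gives $p'N_0/2\le m\le N_0/4$.

For (c), write $X=(x_1,\dots,x_m)$. Call $x_j$ \emph{new} if it lies in $A_1$ but
not in $\cl(x_1,\dots,x_{j-1})$. The images of the new samples are independent
vectors in $\spn(\phi(A_1))$, so at most $N_1$ samples are new. On the other hand,
$x_j$ is independent of the earlier samples and lies in $A_1$ with probability at
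least $\wm$. By (a), each fixed point of $A_1$ lies in
$\cl(x_1,\dots,x_{j-1})\subseteq\cl(X)$ with probability at most $p_\ell(0)$. So
each sample is new with probability at least $\wm(1-p_\ell(0))$. Summing over $j$
gives (c).
\end{proof}

We also need an elementary estimate on binomial sums.

\begin{claim}\label{clm:ratio}
For every $1\le\ell\le d$, we have $N_1\le e^{-(1-\alpha)\ell/2}N_0$.
\end{claim}

\begin{proof}
Let $1\le k\le d$ and $r=\min\{k,\ell\}$. The subsets of $\{1,\dots,k\}$ of size at
most $\ell$ have average size at least $r/2$, because $\binom kj\le\binom k{r-j}$
for $j\le r/2$. So the fraction of them that contain the element $k$ is at least
$r/(2k)\ge\ell/(2d)$. This means that
$\binom{k-1}{\le\ell}\le(1-\frac{\ell}{2d})\binom{k}{\le\ell}$. Multiply these
inequalities over the $(1-\alpha)d$ values $k=d_1+1,\dots,d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
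Step~1 succeeds with probability at least $1-\delta/3$, and it settles the
incomparable case. So assume that it succeeds and that $A_1\subsetneq A_0=\F^d$.
With $O(\log(d/\delta))$ repetitions each, all estimates in Step~2 are accurate
with probability at least $1-\delta/3$. Assume this as well, and put
\[
\ell^*=\left\lceil\frac{2\ln(50/\wm)}{1-\alpha}\right\rceil .
\]
Suppose that $\ell^*\le d$, and consider $\ell=\ell^*$. Claim~\ref{clm:ratio} gives
$1\le N_1\le\wm N_0/50$. In particular $N_0\ge50$, so $m\ge N_0/5$, and
Lemma~\ref{lem:closure}(c) gives $p_\ell(0)\ge0.9$. Therefore Step~2 never goes
beyond degree $\ell^*$, and it fails to select a degree only if $d<\ell^*$.

\smallskip
\noindent\textbf{Case 1: a degree $\ell$ is selected.}
Then $p_\ell(0)\ge0.8$. By Lemma~\ref{lem:closure}, $p_\ell\ge0.8$ on $A_1$ and
$p_\ell\le0.5$ elsewhere. With $O(\log s)$ repetitions each, all estimates in one
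round of Step~3 are accurate with probability at least $0.95$. The round then keeps
exactly the points of $Y\cap A_1$. These fail to span $A_1$ only if some nonzero
linear form on $A_1$ vanishes on all of them, which has probability at most
$2^d(1-\wm/2)^s\le e^{-3}<0.05$. So each round yields $A_1$ with probability at
least $0.9$. By Hoeffding's inequality, the most frequent span is $A_1$ with
probability at least $1-\delta/3$.

\smallskip
\noindent\textbf{Case 2: no degree is selected.}
We have $\mu(x)=\mu(0)$ on $A_1$, and $\mu(x)=\mu(0)-w_12^{-d_1}\le\mu(0)-4\eta$
elsewhere. So Step~4 returns $A_1$ whenever its frequencies are accurate. With
$O(\eta^{-2}(d+\log(1/\delta)))$ samples, this has probability at least
$1-\delta/3$.

\smallskip
Finally, put $R=(d_0+1)^{\ell^*}$. Every degree used has $N_0\le R$. We also have
$1/\wm\le R$, and $2^d\le R$ in Case~2. Hence the total cost is
$\poly(n,R)\log(1/\delta)$. This is the stated bound, since
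$\ell^*=O(\log(1/\wm))/(1-\alpha)$. Remark~\ref{rem:weights} gives the weights.
\end{proof}

\end{document}
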